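\documentclass{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[A cone theorem for Newton--Okounkov bodies]{Varieties with big and nef anticanonical bundles\\ and a cone theorem for Newton--Okounkov bodies}
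\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The classification of Fano threefolds with Picard number at least two rests on Mori's cone theorem: where the canonical class is negative, the cone of curves is spanned by a discrete set of rational rays. Jahnke, Peternell and Radloff \cite{JPR05} carried this method over to \emph{almost Fano} threefolds, those with $-K_X$ big and nef, and treated Picard number two with divisorial anticanonical morphism. For larger Picard number or dimension, a list of contractions is hardly within reach. Another plan \cite{Ba04, CCGGK} is to degenerate $X$ to a toric variety and to classify polytopes. Every valuation of maximal rank proposes such a degeneration, through its semigroup of values and its Newton--Okounkov body \cite{LM09, KK12, An13}. But the body need not be a polytope, even on a Fano manifold \cite{KLM12}, and finite generation of the semigroup is usually proved one example at a time.

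\vskip .2cm \noindent
We show that these bodies obey a cone theorem of the same shape as Mori's, on every normal projective variety and in every characteristic. Its Fano case tells exactly which of these valuations lead to a toric Fano variety.

\vskip .2cm \noindent
The setting is the following. Let $X$ have dimension $n$, and let $\nu$ be a valuation of its function field onto the lexicographically ordered group $\Z^n$. Choose functions $z_1,\dots,z_n$ whose values are the unit vectors, and put
\[K=\Div\Big(\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}\Big),\qquad \kappa=(K,0).\]
Let $\Lambda$ be a finitely generated group of divisors containing $K$ and a big divisor. The pairs $(D,\nu(f))$ with $D\in\Lambda$ and $\Div f+D\ge0$ form a semigroup $\Gamma\subset\Lambda\oplus\Z^n$. Its closed cone $\cC$ is the global Newton--Okounkov cone. The main result, Theorem~\ref{cone}, describes the dual cone:
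\[\cC^\vee=\cC^\vee_{\kappa\ge0}+\sum_i\R_{\ge0}\,\ell_i,\qquad \ell_i\ \text{integral},\quad \ell_i(\kappa)=-1 .\]
Thus the $\kappa$-negative extremal rays are rational and discrete, and all have length one. The reason is Theorem~\ref{adjoint}: every interior lattice point of the body of a divisor $D$ is the value of a section of $K+D$.

\vskip .2cm \noindent
Suppose now that the body of $-K$ has an interior lattice point. This can be certified by finitely many sections. Then $\cC$ is rational polyhedral and $\Gamma$ contains all its lattice points. So $h^0(X,D)$ is a lattice point count for every $D$, and all multisection rings are finitely generated (Corollary~\ref{fanocase}). For almost Fano varieties the condition is also necessary. It yields a degeneration to a toric Fano variety and a log canonical elephant (Theorem~\ref{almost}). Theorem~\ref{family} is the corresponding criterion for families. It implies that a family has a toric limit as soon as it has a Fano limit in which $n+1$ components cross normally at one point, whatever happens elsewhere (Corollary~\ref{crossing}). In the last section we return to the list of \cite{JPR05}.

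\vskip .2cm \noindent
For toric varieties, Theorem~\ref{adjoint} is the classical description of adjoint sections by interior points \cite{Kh78}. Steinert \cite{St22} showed for flag varieties that an anticanonical semigroup which is \emph{assumed} to be finitely generated and saturated has a body with one interior lattice point and with integral dual. The easy implication in Theorem~\ref{almost} is his argument. The closest general result I know is that of Liu, Xu and Zhuang \cite{LXZ22}. They characterize, in terms of complements, the quasi-monomial valuations that induce a klt degeneration of a complex log Fano pair. Their theorem covers all rational ranks and overlaps with the part of Theorem~\ref{almost} concerning the anticanonical ring. The cone theorem needs no positivity of $-K_X$, and its proof uses neither minimal models nor vanishing theorems. Its two ingredients are the behaviour of Frobenius along Abhyankar valuations, as in \cite{DS16}, and the idea behind Thurston's theorem that an integer valued norm is polyhedral \cite{Th86}. The plan imitates that of the rationality theorem.

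\vskip .2cm \noindent
This is not a classification of almost Fano manifolds. Some of them carry no valuation with an interior lattice point (Remark~\ref{none}), and I do not determine which families satisfy the criterion. The expected sharp degree bound, known for toric varieties \cite{BKN22} and for $\Q$-factorial Gorenstein fourfolds of Picard number one \cite{BY26}, is obtained only under an extra hypothesis (Corollary~\ref{degree}).

\tableofcontents

\section{Preliminaries}

\begin{notation}
In Sections 1--3, $X$ is a normal projective variety of dimension $n\ge1$ over an algebraically closed field $k$, with function field $F$. Divisors are Weil divisors, not classes, and
\[L(D)=\{f\in F^*:\Div f+D\ge0\}\cup\{0\}.\]
A \emph{flag valuation} is a surjective valuation $\nu:F^*\to\Z^n$, trivial on $k$, where $\Z^n$ is ordered lexicographically. We write $\nu(W)$ for $\nu(W\setminus\{0\})$. The residue field of $\nu$ is $k$ by Abhyankar's inequality. Hence
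\begin{equation}\label{leaves}
\#\nu(W)=\dim W
\end{equation}
for every finite dimensional subspace $W\subset F$.

The basic example is the lexicographically smallest exponent with respect to local coordinates at a smooth point of a birational model. In characteristic zero every flag valuation is of this form, up to an order preserving automorphism of $\Z^n$; see \cite[\S2]{CFKLRS}.

We fix $\nu$ and functions $z_1,\dots,z_n$ whose values are the unit vectors, and set
\[\omega=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n},\qquad K=\Div\omega,\qquad H=-K .\]
In characteristic zero $\omega\ne0$ because the $z_i$ are algebraically independent. In characteristic $p$ this is part of the next lemma.
\end{notation}

\begin{lemma}\label{pbasis}
Let $k$ have characteristic $p$ and let $q=p^e$. Every $f\in F$ can be written uniquely as
\[f=\sum_{\alpha\in\{0,\dots,q-1\}^n}g_\alpha^q\,z^\alpha,\qquad g_\alpha\in F.\]
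In particular the $z_i$ form a $p$-basis and $\omega\neq0$. If $\nu(f)=qu$ with $u\in\Z^n$, then $\nu(g_0)=u$.
\end{lemma}

\begin{proof}
The nonzero terms of such a sum have values $q\nu(g_\alpha)+\alpha$, which are distinct modulo $q$. So the $z^\alpha$ are linearly independent over $F^q$. They form a basis since $[F:F^q]=q^n$. The value of the sum is the least value of a term, and only the term with $\alpha=0$ has a value divisible by $q$.
\end{proof}

\begin{notation}\label{notation}
The \emph{Newton--Okounkov body} $\Delta(D)\subset\R^n$ is the closure of $\bigcup_{m\ge1}\frac1m\nu(L(mD))$. It is convex. We put
\[\Gamma(D)=\{(m,\nu(f)):m\ge0,\ 0\ne f\in L(mD)\}\subset\Z^{n+1}.\]
For a finitely generated group $\Lambda$ of divisors we put
\[\Gamma(\Lambda)=\{(D,\nu(f)):D\in\Lambda,\ 0\ne f\in L(D)\}\subset\Lambda\oplus\Z^n,\]
and we denote by $\cC(\Lambda)$ the closed convex cone spanned by $\Gamma(\Lambda)$.

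We evaluate $\nu$ on functions. If the $z_i$ are local coordinates at a smooth point of $X$, it is customary to multiply $f\in L(D)$ by a local equation of $D$ first. This changes everything by an automorphism of the lattice, which sends $(K,0)$ to $(K,-1,\dots,-1)$.
\end{notation}

\begin{lemma}\label{big}
Suppose that $\Delta(D)$ has interior points.
\begin{enumerate}
\item For every divisor $B$ there is an $a\ge1$ with $L(aD+B)\ne0$.
\item $\Gamma(D)$ generates the group $\Z^{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Some $L(mD)$ contains $n+1$ functions with affinely independent values. So it defines a generically finite rational map. Let $\pi:\tilde X\to X$ be the normalized graph of this map and $M$ the pullback of a hyperplane. Then $M$ is big and $L(mD-\pi_*M)\neq0$. Choose an ample Cartier divisor $A$ with $L(A+B)\ne0$. By Kodaira's lemma $L(lM-\pi^*A)\neq0$ for some $l\geq1$. Pushing forward gives the claim with $a=lm$.

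(2) Let $f\in F^*$, and apply (1) to minus the polar divisor of $f$. We obtain $s\ne0$ with $s,fs\in L(aD)$. So the group contains $\{0\}\times\Z^n$. Next write $D=D^+-D^-$ with $D^\pm\ge0$ and take $B=-D^-$. We obtain $s\ne0$ lying in both $L(aD)$ and $L((a+1)D)$.
\end{proof}

Conversely, the body of a big divisor has interior points, by (\ref{leaves}) and the growth of $\dim L(mD)$; see \cite{LM09, KK12}.

\begin{lemma}\label{interior}
Let $D\in\Lambda$ and $u\in\Q^n$. Then $(D,u)\in\Int\cC(\Lambda)$ if and only if $u\in\Int\Delta(D)$.
\end{lemma}

\begin{proof}
A rational interior point of $\cC(\Lambda)$ is a positive rational combination of elements of $\Gamma(\Lambda)$. So a multiple of it lies in $\Gamma(\Lambda)$. Applied to the points $(D,u')$ with $u'$ rational and close to $u$, this proves one implication.

Conversely let $u\in\Int\Delta(D)$ and $(B,b)\in\Lambda\oplus\Z^n$. Choose $0\ne f\in L(aD+B)$ by Lemma~\ref{big}. Then
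\[l(D,u)+(B,b)=\big(aD+B,\nu(f)\big)+\big((l-a)D,\ lu+b-\nu(f)\big).\]
The last summand lies in $\cC(\Lambda)$ for large $l$, because $(lu+b-\nu(f))/(l-a)$ tends to $u$. Now let $(B,b)$ run through a basis and its negatives.
\end{proof}

The next lemma is a standard fact on semigroups.

\begin{lemma}\label{semigroup}
Let $\Gamma\subset\Z^N$ be a semigroup which generates $\Z^N$ as a group, and let $x\in\Z^N$ be an interior point of its cone. There is a finite set $S\subset\Gamma$ with the following property: for every $v\in\Z^N$, the vector $qx+v$ is a sum of elements of $S$ for all large integers $q$.
\end{lemma}

\begin{proof}
Choose $S$ so that it generates the group and $x$ is interior to the cone of $S$. Put $\sigma=\sum_{s\in S}s$. There are finitely many lattice points $y$ in $\sum_{s\in S}[0,1]s$. Hence there is an integer $c$ such that each $y+c\sigma$ is a sum of elements of $S$. For large $q$ the vector $qx+v-c\sigma$ lies in the cone of $S$. It is therefore one of the $y$ plus a sum of elements of $S$.
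\end{proof}

\begin{proposition}[\cite{An13}]\label{anderson}
Let $R=\bigoplus R_mT^m$ be a graded $k$-subalgebra of $F[T]$ with finite dimensional pieces. Suppose that the semigroup $\Gamma=\{(m,\nu(f)):0\ne f\in R_m\}$ is finitely generated. Then $R$ is finitely generated. Moreover, there is a flat family of graded algebras of finite type over $\mathbb A^1$ with fibre $k[\Gamma]$ over $0$ and fibre $R$ over all other closed points.
\end{proposition}

In this situation we say that $R$ \emph{degenerates} to $k[\Gamma]$.

\section{Adjoint sections}

\begin{theorem}\label{adjoint}
Let $D$ be a divisor on $X$ and let $u\in\Z^n$ be an interior point of $\Delta(D)$. Then there is an $f\in L(K+D)$ with $\nu(f)=u$.
\end{theorem}

\begin{proof}
{\bf Step 1.} \emph{Large multiples.} By Lemma~\ref{big} there are $a\geq1$ and $0\ne h\in L(aD+K)$. Apply Lemma~\ref{semigroup} to $\Gamma(D)$ and $x=(1,u)$. Let $s_j\in L(m_jD)$ be functions representing the elements of $S$. With $v=-(a,\nu(h))$ we find, for every large $q$, a product $f_q$ of $h$ and a monomial in the $s_j$ such that
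\begin{equation}\label{fq}
f_q\in L(K+qD),\qquad \nu(f_q)=qu .
\end{equation}

{\bf Step 2.} \emph{Characteristic $p$.} Take $q=p^e$ large. Let $\Phi$ be the $e$-th iterate of the Cartier operator on rational $n$-forms \cite[\S1.3]{BK05}. It is additive, and it preserves regular forms on smooth open sets. Moreover
\[\Phi(g^q\eta)=g\,\Phi(\eta),\qquad\Phi(\omega)=\omega,\qquad\Phi(z^\alpha\omega)=0\quad\text{for }\alpha\notin q\Z^n .\]
Write $f_q=\sum g_\alpha^qz^\alpha$ as in Lemma~\ref{pbasis}. Then
\[\Phi(f_q\omega)=g_0\,\omega,\qquad\nu(g_0)=u.\]
Let $\delta$ be a local equation of $D$ at a smooth point of $X$. By (\ref{fq}) the form $\delta^qf_q\omega$ is regular there. Hence so is its image $\delta g_0\omega$. As $X$ is normal, this means $g_0\in L(K+D)$.

{\bf Step 3.} \emph{Characteristic zero.} Choose a basis $b_1,\dots,b_r$ of $L(K+D)$ with distinct values; a priori $r$ may be $0$. We must show that $u$ is one of these values. Realize $\nu$ by local coordinates $y_1,\dots,y_n$ at a smooth point of a birational model.

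The variety $X$, the divisor $D$, this chart and the finitely many functions $z_i,h,s_j,b_l$ are defined over a finitely generated subring $A\subset k$. After inverting a nonzero element of $A$, the following holds on every geometric fibre $\bar X$ over $\operatorname{Spec}A$.
\begin{enumerate}
\item[(a)] $\bar X$ is a normal projective variety, birational to the reduction of the chart. The divisors of the listed functions and of $\omega$ reduce to the divisors of their reductions.
\item[(b)] The listed functions keep their values under the flag valuation defined by the reductions of the $y_i$.
\item[(c)] $\dim L(\bar K+\bar D)\le r$.
\end{enumerate}
Here (a) is the usual spreading out. For (b), write each function as a quotient of regular functions on the chart. A regular function has smallest exponent $\alpha$ exactly when it is a unit times $y^\alpha$ modulo the ideal
\[(y_1^{\alpha_1+1},\ y_1^{\alpha_1}y_2^{\alpha_2+1},\ \dots,\ y_1^{\alpha_1}\cdots y_{n-1}^{\alpha_{n-1}}y_n^{\alpha_n+1})\]
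of the local ring. Such a relation spreads out. For (c), extend $\cO_X(K+D)$ to a coherent sheaf over $A$. Over a dense open set it is flat with fibres $\cO_{\bar X}(\bar K+\bar D)$, and semicontinuity applies.

Take $\bar X$ over a closed point, so of positive characteristic. By (a) and (b), the products formed in Step 1 satisfy (\ref{fq}) on $\bar X$. By Step 2, $u$ is the value of an element of $L(\bar K+\bar D)$. By (b), (c) and (\ref{leaves}), the values of this space are exactly $\nu(b_1),\dots,\nu(b_r)$.
\end{proof}

\begin{corollary}\label{count}
For every divisor $D$ and every flag valuation,
\[h^0(X,K_X+D)\ \ge\ \#\big(\Int\Delta(D)\cap\Z^n\big).\]
The only possible interior lattice point of $\Delta(H)$ is $0$.
\end{corollary}

\begin{proof}
The inequality follows from (\ref{leaves}). For $D=H$ we have $L(K+D)=k$.
\end{proof}

\section{The cone theorem}

We separate the convex geometry, since it will be used again for families.

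\begin{setup}\label{convex}
Let $\Gamma\subset\Z^N$ be a semigroup whose closed convex cone $\cC$ has interior points. Let $\cC^\vee$ be the cone of linear forms which are nonnegative on $\cC$. We assume that $\kappa\in\Z^N$ satisfies
\begin{equation}\label{star}
x\in\Int\cC\cap\Z^N\quad\Longrightarrow\quad x+\kappa\in\Gamma .
\end{equation}
\end{setup}

\begin{proposition}\label{rays}
In the situation of \ref{convex} the following holds.
\begin{enumerate}
\item Each extremal ray of $\cC^\vee$ which is negative on $\kappa$ is spanned by an integral form $\ell_i$ with $\ell_i(\kappa)=-1$, and
\[\cC^\vee=\{\ell\in\cC^\vee:\ell(\kappa)\ge0\}+\sum_i\R_{\ge0}\,\ell_i .\]
\item For $x\in\Int\cC$ and $\varepsilon>0$, only finitely many $\ell_i$ are negative on $\kappa+\varepsilon x$.
\item Let $y\in\cC\cap\Z^N$, and suppose that $ay-\kappa\in\Int\cC$ for some $a>0$. Then $my\in\Gamma$ for all integers $m\ge a$.
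\item If $-\kappa\in\Int\cC$, then there are finitely many $\ell_i$, the cone $\cC$ is defined by the inequalities $\ell_i\ge0$, and $\Gamma=\cC\cap\Z^N$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x\in\Int\cC$ the sets $\{\ell\in\cC^\vee:\ell(x)\le c\}$ are compact. They are uniformly bounded when $x$ varies in a compact subset of $\Int\cC$. Put
\[P=\{\ell\in\cC^\vee:\ell(\kappa)=-1\}.\]
For (1) we may assume $P\neq\emptyset$.

{\bf Step 1.} \emph{The threshold is an integer.} For $x\in\Int\cC$ let
\[\tau(x)=\min_{\ell\in P}\ell(x)>0 .\]
For $t\ge0$, the point $x+t\kappa$ lies in $\cC$ if and only if $t\le\tau(x)$. It lies in $\Int\cC$ if and only if $t<\tau(x)$. Suppose that $x$ is a lattice point and that $m<\tau(x)<m+1$ for an integer $m$. Then $x+m\kappa$ is an interior lattice point, whereas $x+(m+1)\kappa\notin\cC$. This contradicts (\ref{star}). So $\tau$ takes integer values at interior lattice points.

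{\bf Step 2.} \emph{Exposed rays.} Let $\ell\in P$ span an exposed ray. This means that for some $y\in\cC$, the only forms in $\cC^\vee$ vanishing at $y$ are the multiples of $\ell$. On a compact base of $\cC^\vee$, the forms close to this ray are positive on $-\kappa$. The others are bounded below on $y$ by a positive constant. Hence $x=y-\delta\kappa$ is an interior point of $\cC$ for small $\delta>0$. For $\ell'\in P$ we have $\ell'(x)=\ell'(y)+\delta$. So $\ell$ is the unique form at which the minimum $\tau(x)$ is attained.

Fix $v\in\Z^N$ and choose lattice points $x_j$ with $x_j/j\to x$. For large $j$ both $x_j$ and $x_j+v$ are interior. Let $\ell'_j,\ell''_j\in P$ attain $\tau(x_j)$ and $\tau(x_j+v)$, respectively. Both sequences are bounded, and each of their limit points attains $\tau(x)$. So both converge to $\ell$. By minimality,
\[\ell''_j(v)\ \le\ \tau(x_j+v)-\tau(x_j)\ \le\ \ell'_j(v).\]
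The middle term is an integer by Step 1. Hence $\ell(v)\in\Z$.

{\bf Step 3.} \emph{Conclusion.} By Straszewicz's theorem \cite[Theorem~18.6]{Ro70}, every extremal ray of $\cC^\vee$ is a limit of exposed rays. If the extremal ray is spanned by $\ell\in P$, the nearby exposed rays meet $P$ in forms converging to $\ell$. These forms are integral, so $\ell$ is integral. A cone with compact base is spanned by its extremal rays, and (1) follows.

In (2) the condition reads $\ell_i(x)<1/\varepsilon$, and a bounded set contains finitely many integral forms. In (3) the lattice point $my-\kappa=(ay-\kappa)+(m-a)y$ is interior, so (\ref{star}) applies. In (4) every nonzero form in $\cC^\vee$ is negative on $\kappa$. Now use (1), then (2) with $x=-\kappa$ and $\varepsilon=\frac12$, and finally (3) with $a=1$.
\end{proof}

\begin{theorem}[Cone theorem]\label{cone}
Let $X$ be a normal projective variety over an algebraically closed field and $\nu$ a flag valuation. Let $\Lambda$ be a finitely generated group of divisors containing $K$ and a big divisor. Then assertions {\rm(1)--(4)} of Proposition~\ref{rays} hold for
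\[\Gamma=\Gamma(\Lambda),\qquad\cC=\cC(\Lambda),\qquad\kappa=(K,0).\]
\end{theorem}

\begin{proof}
The cone has interior points by Lemma~\ref{interior}. Let $(D,u)$ be an interior lattice point. Then $u\in\Int\Delta(D)$ by the same lemma. By Theorem~\ref{adjoint}, $(K+D,u)\in\Gamma(\Lambda)$. This is (\ref{star}).
\end{proof}

Assertion (3) is the analogue of the base point free theorem, and (4) is the Fano case. We spell out the latter.

\begin{corollary}\label{fanocase}
Suppose that $\Delta(H)$ has an interior lattice point. Let $\Lambda$ be any finitely generated group of divisors containing $K$. Then $\cC(\Lambda)$ is rational polyhedral, all its facets have lattice distance one from $(H,0)$, and $\Gamma(\Lambda)$ is the set of its lattice points. For every $D\in\Lambda$,
\[h^0(X,D)=\#\{u\in\Z^n:(D,u)\in\cC(\Lambda)\},\]
and the ring $\bigoplus_{D\in\Lambda}L(D)$ is finitely generated.
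\end{corollary}

\begin{proof}
The divisor $H$ is big by Lemma~\ref{big}. By Corollary~\ref{count} and Lemma~\ref{interior}, $-\kappa=(H,0)$ is an interior point of $\cC(\Lambda)$. So Theorem~\ref{cone} and (\ref{leaves}) give everything except the last claim. By Gordan's lemma $\Gamma(\Lambda)$ is finitely generated. Choose functions representing its generators. Their products of degree $D$ take all values in $\nu(L(D))$, so they span $L(D)$ by (\ref{leaves}).
\end{proof}

\section{Almost Fano varieties}

\begin{setup}
From now on $k=\C$. We call $X$ \emph{almost Fano} if it has canonical Gorenstein singularities and $-K_X$ is big and nef. This includes Fano manifolds, the threefolds of \cite{JPR05}, and their anticanonical models. By Kawamata--Viehweg vanishing, $h^0(mH)=\chi(mH)$ for $m\ge0$. Serre duality gives $\chi(mH)=(-1)^n\chi((-1-m)H)$. Therefore
\begin{equation}\label{hilbert}
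\chi(mH)=\frac{H^n}{n!}\Big(m^n+\frac n2\,m^{n-1}\Big)+O(m^{n-2}),\qquad\chi(-H)=(-1)^n .
\end{equation}
The \emph{anticanonical polytope} of a toric Fano variety is $\{u:\langle v_i,u\rangle\ge-1\}$, where the $v_i$ are the primitive generators of the rays of its fan. Its anticanonical ring is the semigroup ring of the cone over this polytope.
\end{setup}

For an arbitrary flag valuation, Theorem~\ref{cone} with $\Lambda=\Z H$ says that $\Delta(H)$ is cut out by inequalities of two kinds. The first are $\langle v_i,u\rangle\ge-1$ with $v_i\in\Z^n$. The second are $\langle v,u\rangle\ge b$ with $v\in\R^n$ and $b\ge0$, and none of these is needed when $0$ is an interior point.

\begin{lemma}\label{primitive}
Let $\Delta$ be a polytope whose facets are given by $\langle v_i,u\rangle\ge-1$ with $v_i\in\Z^n$. Suppose that $\#(m\Delta\cap\Z^n)$ is a polynomial of the form {\rm(\ref{hilbert})}. Then the $v_i$ are primitive. So $\Delta$ is the anticanonical polytope of a toric Fano variety.
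\end{lemma}

\begin{proof}
Let $v_i$ be $d_i$ times a primitive vector. Let $a_i$ be the volume of the corresponding facet, measured in the lattice of its direction. Decomposing $\Delta$ into pyramids with apex $0$ gives $n\operatorname{vol}\Delta=\sum a_i/d_i$. For sufficiently divisible $m$, the number of lattice points in $m\Delta$ is
\[\operatorname{vol}\Delta\cdot m^n+\tfrac12\sum a_i\cdot m^{n-1}+O(m^{n-2}).\]
So (\ref{hilbert}) gives $n\operatorname{vol}\Delta=\sum a_i$. Hence all $d_i$ are $1$.
\end{proof}

\begin{theorem}\label{almost}
Let $X$ be almost Fano and $\nu$ a flag valuation. The following are equivalent.
\begin{enumerate}
\item $\Delta(H)$ has an interior lattice point.
\item $\Gamma(H)$ is the set of lattice points of a rational polyhedral cone.
\item The same holds for $\Gamma(\Lambda)$, for every finitely generated group $\Lambda$ of divisors containing $K$.
\end{enumerate}
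If these conditions hold, then:
\begin{enumerate}
\item[(a)] $\Delta(H)$ is the anticanonical polytope of a toric Fano variety $X_0$, and the anticanonical ring of $X$ degenerates to that of $X_0$;
\item[(b)] the section ring of every ample divisor on $X$ degenerates to a normal toric ring;
\item[(c)] there is a $D\in|-K_X|$ such that $(X,D)$ is log canonical.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary~\ref{fanocase} shows that (1) implies (3), and (2) is a special case of (3). Assume (2). Then $\Delta(H)$ is a rational polytope with Ehrhart function $\chi(mH)$. By Ehrhart--Macdonald reciprocity it has $(-1)^n\chi(-H)=1$ interior lattice point. This gives (1).

(a) For $\Lambda=\Z H$, the forms of Theorem~\ref{cone} are $\ell_i(m,u)=m+\langle v_i,u\rangle$ with $v_i\in\Z^n$. Thus $\Delta(H)=\{u:\langle v_i,u\rangle\ge-1\}$. It is bounded, since it is rational, contains $0$ and has finitely many lattice points. Now apply Lemma~\ref{primitive} and Proposition~\ref{anderson}.

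(b) Let $A$ be ample. By (3), applied to $\Lambda=\Z A+\Z K$, the semigroup $\Gamma(A)$ is the set of lattice points of a rational polyhedral cone. Apply Proposition~\ref{anderson} again.

(c) Since $(1,0)\in\Gamma(H)$, there is an $f_0\in L(H)$ with $\nu(f_0)=0$. Put $D=H+\Div f_0$. The form $\omega_D=\omega/f_0$ has divisor $-D$. We must show that $\omega_D$ has at most simple poles on every projective resolution $\pi:\tilde X\to X$.

Let $B=(\pi^*D)_{\rm red}$, and choose an integer $c$ with $\pi^*D\le cB$. If $f\in L(mH)$, then $f/f_0^m$ lies in $L(mcB)$ and has the same value as $f$. So $\Delta(B)$ contains $\frac1c\Delta(H)$, and $0$ is an interior point of $\Delta(B)$. Theorem~\ref{adjoint}, applied on $\tilde X$, gives a nonzero $n$-form $\eta$ with $\Div\eta+B\ge0$. On $X$ we then have $\Div\eta+D\ge0$. So $\eta/\omega_D$ is a regular function, hence a nonzero constant.
\end{proof}

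We call $\nu$ \emph{of toric type} if it satisfies condition (1).

\begin{remark}\label{none}
Such a valuation need not exist. The first coordinate $w$ of $\nu$ is a divisorial valuation, along which $\omega$ has a simple pole. If $\nu$ is of toric type, then some $f\in L(mH)$ has $w(f)>0$. The effective anticanonical $\Q$-divisor $H+\frac1m\Div f$ is then not log canonical. So there is no valuation of toric type when the global log canonical threshold of $X$ is at least $1$.
\end{remark}

Let $s_1=2$, $s_{j+1}=s_j^2-s_j+1$ be the Sylvester sequence. By \cite[Theorem~1.1]{BKN22}, a toric Fano variety of dimension $n\ge4$ with canonical singularities has degree at most $2(s_n-1)^2$.

\begin{corollary}\label{degree}
Let $X$ be almost Fano, of any Picard number. Suppose that the convex hull of $\nu(L(H))$ has an interior lattice point for some flag valuation $\nu$. Then $X_0$ has canonical singularities. In particular
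\[(-K_X)^n\le2(s_n-1)^2\qquad\text{for } n\ge4 .\]
\end{corollary}

\begin{proof}
The interior point is $0$, and $\nu$ is of toric type. For every nonzero $v\in\Z^n$ there is a lattice point $u\in\Delta(H)$ with $\langle v,u\rangle\le-1$. So $v$ is not an interior point of the dual polytope, which is the convex hull of the $v_i$. Hence $X_0$ is canonical. It has the same degree as $X$.
\end{proof}

The hypothesis holds if, at one smooth point, there are anticanonical sections with leading terms $1,y_1^{a_1},\dots,y_n^{a_n}$ and $\sum1/a_i<1$. The extremal weighted projective space of \cite{BKN22} is an example, with exponents $s_1,\dots,s_{n-1},2(s_n-1)$.

\section{Families}

\begin{setup}\label{famsetup}
Let $\cX$ be a normal projective variety of dimension $n+1$. Let $\cX\to C$ be a morphism onto a smooth curve whose general fibre is almost Fano. Fix a point $0\in C$ with local parameter $t$. Write $F=\C(\cX)$, $E=\C(C)$ and $\cO=\cO_{C,0}$.

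A flag valuation $\nu:F^*\to\Z^{n+1}$ is \emph{adapted} if its first coordinate $w$ restricts to $\ord_0$ on $E$. In that case $\nu(E^*)=\Z\nu(t)$, and $\nu$ induces a map
\[\bar\nu:F^*\longrightarrow\Z^{n+1}/\Z\nu(t)\simeq\Z^n .\]
Choose functions $z_0,\dots,z_n$ and define $H$ on $\cX$ as before. Let $R_m\subset F$ be the $E$-vector space of functions $f$ such that $\Div f+mH$ is effective on the generic fibre. Then $R=\bigoplus R_mT^m$ is the anticanonical ring of the generic fibre. Let $\bar\Gamma\subset\Z^{n+1}$ and $\bar\Delta\subset\R^n$ be the semigroup and the body formed from the sets $\bar\nu(R_m)$.

A \emph{model} of $R$ is a finitely generated flat graded $\cO$-algebra $\cR$ with $\cR_0=\cO$ and $\cR\otimes E=R$.
\end{setup}

\begin{theorem}\label{family}
Suppose that $\bar\Delta$ has an interior lattice point for some adapted valuation. Then $\bar\Delta$ is the anticanonical polytope of a toric Fano variety $X_0$, and $R$ has a model whose special fibre degenerates to the anticanonical ring of $X_0$.

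Conversely, suppose that $R$ has a model whose special fibre is the anticanonical ring of a toric Fano variety. Then $\bar\Delta$ has an interior lattice point for some adapted valuation.
\end{theorem}

\begin{proof}
{\bf Step 1.} \emph{The semigroup.} We check (\ref{star}) for $\bar\Gamma$ and $\kappa=(-1,0)$. Let $(m,\bar u)$ be an interior lattice point of the cone of $\bar\Gamma$, and lift $\bar u$ to $u\in\Z^{n+1}$. There are $l\geq1$ and finitely many $f_j\in R_{lm}$ such that $\bar u$ is interior to the convex hull of the points $\bar\nu(f_j)/l$. For large $c$, the point $u$ is then interior to the convex hull of the points $\nu(t^{\pm c}f_j)/l$.

These finitely many functions lie in $L(l(mH+V))$ for a suitable divisor $V$ supported on fibres. So $u\in\Int\Delta(mH+V)$. By Theorem~\ref{adjoint} there is an
\[f\in L((m-1)H+V)\subset R_{m-1}\]
with $\nu(f)=u$, as required.

Since $R_0=E$, the interior lattice point of $\bar\Delta$ must be $0$. By Proposition~\ref{rays}(4), $\bar\Delta$ is defined by finitely many inequalities $\langle v_i,u\rangle\ge-1$ with $v_i$ integral. Moreover $\bar\nu(R_m)=m\bar\Delta\cap\Z^n$ for all $m\geq1$.

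{\bf Step 2.} \emph{The $\cO$-module $\cR_m=\{f\in R_m:w(f)\ge0\}$ is finitely generated.} Let $\hat E\subset\hat F$ be the completions with respect to $w$. We claim that $F\otimes_E\hat E\to\hat F$ is injective. The residues of $z_1,\dots,z_n$ are algebraically independent over $\C$. So the map is injective on $\hat E[z_1,\dots,z_n]$, and hence on the localization $E(z_1,\dots,z_n)\otimes_E\hat E$. The ring $F\otimes_E\hat E$ is integral over this localization. It is a domain, because the generic fibre is geometrically integral. The claim follows.

Thus $w$ defines a norm on the finite dimensional $\hat E$-vector space $R_m\otimes_E\hat E$. All such norms are equivalent. So the elements of $\cR_m$ have bounded coordinates in any $E$-basis of $R_m$, which proves the assertion.

{\bf Step 3.} \emph{The model.} Put $\cR=\bigoplus\cR_mT^m$. Each $\cR_m$ is free of rank $\dim_ER_m$. Since $w(t)=1$, the ring $\cR/t\cR$ embeds into $\C(w)[T]$, where $\C(w)$ is the residue field of $w$. On this field $\nu$ induces a flag valuation, and the corresponding semigroup of $\cR/t\cR$ is $\bar\Gamma$.

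By (\ref{leaves}), $m\bar\Delta$ has $\dim_ER_m$ lattice points. So $\bar\Delta$ is bounded, and Lemma~\ref{primitive} shows that it is an anticanonical polytope. By Proposition~\ref{anderson}, $\cR/t\cR$ is finitely generated and degenerates to $\C[\bar\Gamma]$. By Nakayama's lemma, lifts of its generators generate $\cR$.

{\bf Step 4.} \emph{The converse.} Let $\cR/t\cR$ be the anticanonical ring of a toric Fano variety $X_0$ with polytope $P$. This ring is a domain, so the $t$-adic order on $\cR$ is a valuation. It restricts to a valuation $w$ of $F$ with residue field $\C(X_0)$. Composing $w$ with a lexicographic monomial valuation of $\C(X_0)$ gives an adapted flag valuation. Then $\bar\nu(R_m)=m(P-u_0)\cap\Z^n$, where the lattice vector $u_0$ accounts for the value of $T$. So $\bar\Delta=P-u_0$ has an interior lattice point.
\end{proof}

\begin{corollary}\label{crossing}
In the situation of \ref{famsetup}, suppose that $-K_\cX$ is $\Q$-Cartier and relatively ample over a neighbourhood of $0$. Suppose also that $\cX$ has a smooth point $x$ with local coordinates $z_0,\dots,z_n\in\cO_{\cX,x}$ such that
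\[t=z_0z_1\cdots z_n .\]
Then the anticanonical ring of the generic fibre has a model whose special fibre degenerates to the anticanonical ring of a toric Fano variety.
\end{corollary}

\begin{proof}
The lexicographic valuation at $x$ is adapted, and $t$ is a local equation of $H$ at $x$. Let $V_i$ be the prime divisor defined by $z_i$ near $x$. For large and divisible $m$, the sheaves $\cO_\cX(mH-V_i)$ are globally generated over an affine neighbourhood of $0$. So there are $f_i\in R_m$ equal to a unit times $z_i/t^m$ near $x$.

The values $\bar\nu(f_i)$ are the classes of the unit vectors in $\Z^{n+1}/\Z(1,\dots,1)$. They span this lattice and add up to zero. Hence $0\in\Int\bar\Delta$, and Theorem~\ref{family} applies.
\end{proof}

Nothing is assumed about the singularities of the fibre over $0$ away from $x$. It need not even be reduced.

\section{Threefolds}

Valuations of toric type can be built by induction on the dimension.

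\begin{proposition}\label{ladder}
Let $X$ be an almost Fano manifold of dimension at least two. Let $S\subset X$ be a smooth prime divisor such that $-K_X-S$ is big and nef. Suppose that $S$ has a flag valuation $\nu_S$ whose anticanonical body has an interior lattice point. Then $X$ has a valuation of toric type.
\end{proposition}

\begin{proof}
Choose $z_1$ with $\ord_Sz_1=1$, and define
\[\nu(f)=\big(\ord_Sf,\ \nu_S((fz_1^{-\ord_Sf})|_S)\big).\]
Let $z_2,\dots,z_n$ be lifts of the functions chosen on $S$. Then $\omega$ has a simple pole along $S$, and its residue is the form chosen on $S$. So $N=H-S$ does not contain $S$ and restricts to the anticanonical divisor $H_S$. By Kawamata--Viehweg vanishing,
\[H^1(X,mN-S)=H^1(X,K+(m+1)N)=0 .\]
Hence $L(mN)\to L(mH_S)$ is surjective, and $\{0\}\times\Delta(H_S)\subset\Delta(H)$.

Since $N$ is big, $L(mN-S)\ne0$ for some $m$. This gives a point of $\Delta(H)$ with positive first coordinate. Since $H$ is semiample, some $f\in L(mH)$ has $\ord_Sf=-m$. This gives a point with negative first coordinate. As $0\in\Int\Delta(H_S)$, we conclude that $0\in\Int\Delta(H)$.
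\end{proof}

\begin{example}\label{surfaces}
(1) On a toric del Pezzo surface, a lexicographic monomial valuation is of toric type. Its body is the anticanonical polygon.

(2) Let $S$ be the del Pezzo surface of degree $5$. Take general local coordinates $a,b$ at a general point, and let $\pi:\tilde S\to S$ be the blowup of this point, with exceptional curve $G$. Let $\nu$ be the lexicographic valuation in $z_1=a$, $z_2=b/a$. A local equation of $H$ is $ab=z_1^2z_2$. So $\Delta'=\Delta(H)+(2,1)$ records the orders of vanishing of sections.

For $0<c<2$ the divisor $\pi^*H-cG$ is ample, as one checks on the $16$ lines of $\tilde S$. It has degree $c$ on $G$. So $\Delta'$ contains $(0,0)$ and $(2,2)$. The five conics through the point add up to a member of $|2H|$, which gives $(\frac52,0)\in\Delta'$. These three points span a triangle of area $\frac52=\frac12H^2$, so this triangle is $\Delta'$.

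The point $(2,1)$ is interior, so $\nu$ is of toric type. The inner normals are $(0,1)$, $(1,-1)$ and $(-4,-1)$, and we recover the familiar degeneration of $S$ to $\PP(1,4,5)$.
\end{example}

\begin{corollary}\label{jpr}
Let $X$ be one of the almost Fano threefolds of \cite{JPR05} in the table below, and suppose that the exceptional divisor $D$ of its anticanonical morphism is smooth. Then $X$ has a valuation of toric type. In particular, its anticanonical model degenerates to a toric Fano threefold.
\end{corollary}

\begin{proof}
In each case $\phi:X\to Y$ is the blowup of a smooth curve on a Fano threefold $Y$ of index $r$, with fundamental divisor $A$ and exceptional divisor $E_\phi$. Moreover $D\sim\alpha\phi^*A-E_\phi$ with $\alpha<r$. So $-K_X-D\sim(r-\alpha)\phi^*A$ is big and nef.

The surface $D$ maps birationally onto a member $S$ of $|\alpha A|$, and $-K_D$ is the pullback of $-K_S$. So $D$ is the minimal resolution of a plane, a normal quadric, or a quintic del Pezzo surface with at most Du Val singularities. In the first two cases $D$ is toric, and a lexicographic monomial valuation is of toric type.

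In the last case, blow up a general point of $D$. The result is a weak del Pezzo surface of degree $4$. Its exceptional curve $G$ misses the $(-2)$-curves and meets every other $(-1)$-curve at most once. Hence $\pi^*(-K_D)-2G$ is nef, and it is big since its square is $1$. Proposition~\ref{ladder}, applied to $G\simeq\PP^1$, gives a valuation of toric type on the blowup. It is also of toric type on $D$, because the anticanonical body can only grow under pushforward. Now apply Proposition~\ref{ladder} to $D\subset X$.
\end{proof}

\appendix

\section{Table}

The numbers refer to Table A.4 of \cite{JPR05}. The last column gives the general surface $S\in|\alpha A|$. We write $S_5$ for the quintic del Pezzo surface and $V_5$ for the quintic del Pezzo threefold.

\begin{center}
\begin{tabular}{c||c|c|c|c}
No. & $(-K_X)^3$ & $Y$ & $(r,\alpha)$ & $S$\\\hline
$10,\ 11$ & $12,\ 14$ & $V_5$ & $(2,1)$ & $S_5$\\
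$17,\ 18$ & $26,\ 28$ & $Q_3$ & $(3,1)$ & $\PP^1\times\PP^1$\\
$22,\ 23,\ 24$ & $18,\ 20,\ 22$ & $\PP^3$ & $(4,2)$ & $\PP^1\times\PP^1$\\\hline
$25$ & $10$ & $V_5$ & $(2,1)$ & $S_5$\\
$25$ & $24$ & $Q_3$ & $(3,1)$ & $\PP^1\times\PP^1$\\
$25$ & $16$ & $\PP^3$ & $(4,2)$ & $\PP^1\times\PP^1$\\
$25$ & $36$ & $\PP^3$ & $(4,1)$ & $\PP^2$
\end{tabular}
\end{center}

\end{document}
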